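\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\OT}{\mathsf{OT}_{\varepsilon}}
\newcommand{\Dv}{\mathsf D_\varphi}
\newcommand{\Rad}{\mathfrak R_n}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bE}{\mathbb E}
\newcommand{\bR}{\mathbb R}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the Parametric Rate for Regularized Gromov--Wasserstein Distance}
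\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gromov--Wasserstein (GW) distance compares probability measures on different spaces, and is usually regularized and computed from samples. Li and Chen recently proved that the empirical divergence-regularized $(2,2)$-GW functional has mean squared error $O(n^{-1})$ for compactly supported Euclidean marginals. We give a short proof of this theorem. Its main step writes the maximum of a concave function as the integral of the positive part of its derivative, which reduces the problem to the Vapnik--Chervonenkis bound for half-spaces. The argument needs no smoothness or quantitative curvature of the regularizer, and for fixed support radii its constant is polynomial in the dimensions. We also include a condensed proof of Li and Chen's H\"older stability theorem for optimal couplings.
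\end{abstract}

\section{Introduction}

The Gromov--Wasserstein (GW) distance \cite{Memoli} measures how nearly two metric measure spaces $(\cX,d_\cX,\mu)$ and $(\cY,d_\cY,\nu)$ can be matched without distorting distances. For $r,s\ge1$, its $r$-th power is the infimum, over the set $\Pi(\mu,\nu)$ of couplings, of
\[
\cE_{r,s}(\pi):=\iint\bigl|d_\cX(x,x')^s-d_\cY(y,y')^s\bigr|^r\,d\pi(x,y)\,d\pi(x',y').
\]
For computation one commonly adds an entropic penalty \cite{PCS}, which forces optimal couplings to have full support. Other divergences allow sparse couplings, and Li and Chen \cite{LC} accordingly study, for $\varepsilon>0$,
\[
S_{r,s,\varepsilon}(\mu,\nu):=\inf_{\pi\in\Pi(\mu,\nu)}
\Bigl\{\cF^{\mu,\nu}_\varepsilon(\pi):=\cE_{r,s}(\pi)+\varepsilon\,\Dv(\pi,\mu\otimes\nu)\Bigr\}.
\]
Here $\Dv(\pi,P):=\int\varphi(d\pi/dP)\,dP$ if $\pi\ll P$, and $\Dv(\pi,P):=\infty$ otherwise. Throughout, $\varphi$ is a continuous, strictly convex, superlinear function on $[0,\infty)$ that vanishes at $1$. The main examples are the entropy $t\log t$ and the Tsallis regularizers $(t^\alpha-1)/\alpha$, $\alpha>1$.

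\subsection{Overview of the main results}

\subsubsection{Sample complexity}
Let $\mu$ and $\nu$ be supported in balls of radii $R_x$ and $R_y$ in $\bR^{d_x}$ and $\bR^{d_y}$, and let $\mu_n,\nu_n$ be empirical measures of $n$ i.i.d.\ observations from each. The sample complexity theorem of \cite[Section~4]{LC} states that
\begin{equation}\label{eq:goal}
\bE\bigl|S_{2,2,\varepsilon}(\mu_n,\nu_n)-S_{2,2,\varepsilon}(\mu,\nu)\bigr|^2\le Cn^{-1},
\qquad C=C(\varphi,\varepsilon,R_x,R_y,d_x,d_y),
\end{equation}
provided that the two samples are independent and $\varphi$ satisfies the curvature condition in Assumption~\ref{ass:stab}(a) below.

The difficulty is that GW involves a continuum of regularized optimal transport (ROT) problems, whose dual potentials have little smoothness. The proof in \cite{LC} determines how the \emph{optimal} potentials vary with the cost. It partitions one support, uses strong concavity where the optimal density is large to obtain an $L^2$ estimate modulo finitely many cell averages, upgrades this to a uniform estimate, and applies chaining. This is combined with a bias bound from \cite{GNS} and with separate arguments for centering, marginal moments and the variance.

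We do not track optimal potentials. In the semi-dual form of ROT, the first marginal enters only through the integral of a function $T(x)=\max_{a\le t\le b}F_x(t)$ with $F_x$ concave. Concavity gives
\begin{equation}\label{eq:idea}
\max_{a\le t\le b}F_x(t)=F_x(a)+\int_a^b\bigl(F_x'(t)\bigr)_+\,dt .
\end{equation}
Up to affine normalization, $x\mapsto F_x(a)$ and $x\mapsto F_x'(t)$ are mixtures of indicators of sets $\{v>0\}$, with $v$ in one finite-dimensional space of polynomials. Mixtures and positive parts do not increase Rademacher complexity. Hence the class of \emph{all} the functions $T$, optimal or not, has complexity $O(n^{-1/2})$ (Lemma~\ref{lem:key}). A minimax formula (Lemma~\ref{lem:minimax}) bounds the GW estimation error by the empirical process over this class, and \eqref{eq:goal} follows (Theorem~\ref{thm:rate}). Neither the curvature condition nor independence between the samples is used, and the only results taken without proof are textbook ones.

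\subsubsection{Quantitative stability of optimizers}
The other principal result of \cite{LC} is H\"older continuity of the optimal coupling in the marginals. It is logically independent of \eqref{eq:goal}. For completeness we prove it as Theorem~\ref{thm:stab}. There we keep the strategy of \cite{LC} and only shorten the estimates.

\subsection{Related literature}

\paragraph{Exact and regularized GW problems.}
The reduction of $(2,2)$-GW to a finite-dimensional family of transport problems, and the resulting parametric rate under entropic regularization, are due to Zhang, Goldfeld, Mroueh and Sriperumbudur \cite{ZGMS}. Their formula, which requires centered marginals, is extended to general divergences in \cite{LC}. Unregularized GW of even order is treated in \cite{Paliy}, and an inf--sup formula on finite spaces is given in \cite{RMPG}. Lemma~\ref{lem:minimax} is a variant of these representations, obtained from the classical envelope formula for a Lipschitz function.

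\paragraph{Related advances in regularized OT problems.}
For a single cost and general divergences, parametric bounds are proved in \cite{GNS,YZ}. Changing one marginal at a time and bounding the change by an empirical process of transforms is a standard device in entropic OT \cite{MNW,GH}, where the class is controlled through its smoothness. Contraction arguments for exponentials or logarithms of mixtures also appear in the entropic setting \cite{Gazdieva,Tabri}. For general $\varphi$ the transform has no closed form, and \eqref{eq:idea} serves as a substitute. We have not seen it used for this purpose. The stability argument rests on the shadows of Eckstein and Nutz \cite{EN}, applied to general divergences in \cite{BEZ}.

\subsection{Notations}
We write $\cP(\cX)$ for the Borel probability measures and $\cC(\cX)$ for the continuous functions on $\cX$. We set $a_+:=\max\{a,0\}$ and $(f\oplus g)(x,y):=f(x)+g(y)$. Matrices carry the Frobenius inner product $\langle\cdot,\cdot\rangle_F$ and norm $\|\cdot\|_F$. For a class $\cG$ of functions, $\|\lambda-\lambda'\|_\cG:=\sup_{G\in\cG}|\int G\,d(\lambda-\lambda')|$.

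\subsection{Organization of the paper}
Section~\ref{sec:prelim} recalls ROT duality and Rademacher complexity. Section~\ref{sec:rate} proves the parametric rate, and Section~\ref{sec:stab} the stability theorem. Appendix~\ref{app} contains the standard proof of the duality formula.

\section{Background and preliminaries}\label{sec:prelim}

\subsection{Background on divergence regularized optimal transport}
Subtracting from $\varphi$ a supporting line at $1$ does not change $\Dv$, so we assume $\varphi\ge0$. Let
\[
\psi_\varepsilon(\xi):=\sup_{t\ge0}\{\xi t-\varepsilon\varphi(t)\},\qquad \xi\in\bR .
\]
By superlinearity and strict convexity, the supremum is attained at exactly one point. The convex function $\psi_\varepsilon$ is therefore continuously differentiable, and $\psi_\varepsilon'(\xi)$ is that point. In particular, both $\psi_\varepsilon$ and $\psi'_\varepsilon$ are nondecreasing, and $\psi_\varepsilon'(0)=1$. The ROT value for a cost $c$ is
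\[
\OT^c(\lambda,\eta):=\inf_{\pi\in\Pi(\lambda,\eta)}\Bigl\{\int c\,d\pi+\varepsilon\,\Dv(\pi,\lambda\otimes\eta)\Bigr\}.
\]
We use the following form of its well-known duality \cite{DMG,GNS}, proved in Appendix~\ref{app}.

\begin{proposition}[Semi-dual formula]\label{prop:dual}
Let $\cX,\cY$ be compact metric spaces and let $c\in\cC(\cX\times\cY)$ satisfy $|c|\le M$. For all $\lambda\in\cP(\cX)$ and $\eta\in\cP(\cY)$,
\[
\OT^c(\lambda,\eta)=\sup_{g\in\cC(\cY),\ |g|\le M}\Bigl\{\int g\,d\eta+\int T_{c,g,\eta}\,d\lambda\Bigr\},
\]
where
\begin{equation}\label{eq:T}
T_{c,g,\eta}(x):=\max_{|t|\le2M}\Bigl\{t-\int\psi_\varepsilon\bigl(t+g(y)-c(x,y)\bigr)\,d\eta(y)\Bigr\}.
\end{equation}
\end{proposition}

\subsection{Preliminaries}
For a uniformly bounded class $\cG$ of functions on a compact metric space $\cX$, and independent uniform signs $\sigma_i$, put
\[
\Rad(\cG):=\sup_{x_1,\dots,x_n\in\cX}\bE\sup_{G\in\cG}\frac1n\sum_{i=1}^n\sigma_iG(x_i).
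\]
The inner sum is linear in $G$. Hence $\Rad$ is subadditive under sums of classes, and is unchanged when $\cG$ is enlarged by its \emph{mixtures}, that is, by the functions $x\mapsto\int G_\omega(x)\,dP(\omega)$ with $G_\omega\in\cG$ and $P$ a probability measure. We need three further standard facts.

\begin{proposition}[Rademacher complexity]\label{prop:rad}
\leavevmode
\begin{enumerate}
\item[(i)] If $\ell:\bR\to\bR$ is $L$-Lipschitz, then $\Rad(\ell\circ\cG)\le L\,\Rad(\cG)$.
\item[(ii)] If $V$ is an $N$-dimensional vector space of functions on $\cX$, then $\Rad(\{\ind_{\{v>0\}}:v\in V\})\le C_0\sqrt{N/n}$ for a universal constant $C_0$.
\item[(iii)] Suppose that $\cG\subset\cC(\cX)$ contains a constant function and that all its members take values in one interval of length $b$. Then, for every $\mu\in\cP(\cX)$,
\[
\bigl(\bE\|\mu_n-\mu\|_\cG^2\bigr)^{1/2}\le4\,\Rad(\cG)+b/\sqrt n .
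\]
\end{enumerate}
\end{proposition}

Part (i) is the contraction principle \cite[Lemma~26.9]{SSBD}, and (ii) is the Vapnik--Chervonenkis bound \cite[Proposition~4.20 and Example~5.24]{Wainwright}. In (iii), each of the two one-sided suprema is nonnegative and has mean at most $2\Rad(\cG)$ by symmetrization \cite[Lemma~26.2]{SSBD}, while $\|\mu_n-\mu\|_\cG$ has variance at most $b^2/n$ by bounded differences \cite[Corollary~3.2]{BLM}.

\section{Sample complexity of regularized Gromov--Wasserstein distance}\label{sec:rate}

In this section $\cX\subset\bR^{d_x}$ and $\cY\subset\bR^{d_y}$ are the closed balls of radii $R_x$ and $R_y$ about the origin. The marginals need not be centered. Set
\[
U:=(1+R_x^2+R_y^2)^2,\qquad M:=2U^2,\qquad K:=\psi_\varepsilon'(4M)\ge1 .
\]
Define a vector $u(x,y)\in\bR^{2+d_x+d_y}$ and a symmetric orthogonal matrix $J$ by
\[
u(x,y):=\bigl(1,\ \|x\|^2-\|y\|^2,\ \sqrt2\,x,\ \sqrt2\,y\bigr),\qquad
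J:=\operatorname{diag}\Bigl(\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr),\,-I_{d_x},\,I_{d_y}\Bigr).
\]
Then
\begin{equation}\label{eq:u}
\|x-x'\|^2-\|y-y'\|^2=u(x,y)^\top J\,u(x',y'),\qquad \|u\|^2\le U\ \text{ on }\cX\times\cY .
\end{equation}
For square matrices $A,B$ of the size of $J$, put $c_A:=u^\top Au$ and $Q(B):=\tr(JBJB)$. Note that $|c_A|\le M$ whenever $\|A\|_F\le2U$.

\begin{lemma}[Minimax formula]\label{lem:minimax}
For all $\lambda\in\cP(\cX)$ and $\eta\in\cP(\cY)$,
\[
S_{2,2,\varepsilon}(\lambda,\eta)=\inf_{\|B\|_F\le U}\ \sup_{\|A\|_F\le2U}
\bigl\{Q(B)-\langle A,B\rangle_F+\OT^{c_A}(\lambda,\eta)\bigr\}.
\]
\end{lemma}

\begin{proof}
Let $\Sigma_\pi:=\int uu^\top d\pi$. By \eqref{eq:u}, $\cE_{2,2}(\pi)=Q(\Sigma_\pi)$ and $\|\Sigma_\pi\|_F\le U$. Since $Q(B)-Q(B')=\tr\bigl(J(B-B')J(B+B')\bigr)$, the function $Q$ is $2U$-Lipschitz on the ball of radius $U$. Therefore
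\begin{align*}
\cE_{2,2}(\pi)&=\min_{\|B\|_F\le U}\bigl\{Q(B)+2U\|\Sigma_\pi-B\|_F\bigr\}\\
&=\min_{\|B\|_F\le U}\ \max_{\|A\|_F\le2U}\Bigl\{Q(B)-\langle A,B\rangle_F+\int c_A\,d\pi\Bigr\}.
\end{align*}
Add $\varepsilon\Dv(\pi,\lambda\otimes\eta)$ and take the infimum over the nonempty convex set of couplings with finite divergence. For fixed $B$, the objective is real-valued, convex in $\pi$, and continuous and affine in $A$, which ranges over a compact convex set. Under these conditions the minimax theorem \cite[Theorem~2]{Fan} allows $\inf_\pi$ and $\max_A$ to be exchanged, which gives the claim.
\end{proof}

In view of Proposition~\ref{prop:dual}, we are led to the class
\[
\cT:=\bigl\{T_{c_A,g,\eta}:\ \|A\|_F\le2U,\ \ g\in\cC(\cY),\ |g|\le M,\ \ \eta\in\cP(\cY)\bigr\}.
\]
It is equicontinuous, because $\psi_\varepsilon$ is $K$-Lipschitz on $[-4M,4M]$ and the costs $c_A$ are uniformly Lipschitz. Taking $A=0$ shows that it contains a constant function. The next lemma is the main step.

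\begin{lemma}[Complexity of $\cT$]\label{lem:key}
The members of $\cT$ take values in one interval of length $12MK$, and
\[
\Rad(\cT)\le 30\,C_0MK\,d_x/\sqrt n .
\]
\end{lemma}

\begin{proof}
Let $V$ be the space of polynomials of degree at most two in the $d_x+1$ quantities $(x,\|x\|^2)$. It contains the constants and every section $c_A(\cdot,y)$, and $\dim V\le\binom{d_x+3}{2}\le6d_x^2$. Let $\cG$ be the class of mixtures of the indicators $\ind_{\{v>0\}}$, $v\in V$. By Proposition~\ref{prop:rad}(ii),
\begin{equation}\label{eq:G}
\Rad(\cG)\le\sqrt6\,C_0\,d_x/\sqrt n .
\end{equation}
Fix $T=T_{c_A,g,\eta}\in\cT$. For $|t|\le2M$ and $y\in\cY$, the function $v_{t,y}:=t+g(y)-c_A(\cdot,y)$ lies in $V$ and takes values in $I:=[-4M,4M]$.

\smallskip\noindent
\textit{Step 1: monotone functions give mixtures.}
Let $h:I\to[0,1]$ be continuous and nondecreasing. Each set $\{h>a\}$ has the form $I\cap(b,\infty)$ with $b\in\bR$, so that $\{h\circ v_{t,y}>a\}=\{v_{t,y}-b>0\}$ with $v_{t,y}-b\in V$. Hence
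\[
x\longmapsto\int h(v_{t,y}(x))\,d\eta(y)=\int\!\!\int_0^1\ind_{\{h\circ v_{t,y}>a\}}(x)\,da\,d\eta(y)
\]
belongs to $\cG$. Since $0\le\psi_\varepsilon'\le K$ on $I$, this shows that $\cG$ contains
\[
G_t:=\int\frac{\psi_\varepsilon'(v_{t,y})}{K}\,d\eta(y)\quad(|t|\le 2M),
\qquad
H:=\int\frac{\psi_\varepsilon(v_{-2M,y})-\psi_\varepsilon(-4M)}{8MK}\,d\eta(y).
\]

\smallskip\noindent
\textit{Step 2: removing the maximum.}
The function $F_x(t)$ maximized in \eqref{eq:T} is concave and continuously differentiable, with $F_x'(t)=1-KG_t(x)$. Its derivative is nonnegative to the left of a maximizer and nonpositive to the right. Thus \eqref{eq:idea} holds on $[-2M,2M]$, and it reads
\[
T=\bigl(-2M-\psi_\varepsilon(-4M)\bigr)-8MK\,H+\int_{-2M}^{2M}(1-KG_t)_+\,dt .
\]
The first term is the same constant for every $T\in\cT$. The other two take values in $[-8MK,0]$ and $[0,4M]$, which proves the assertion about the range. The last term is $4M$ times a mixture of functions $(1-KG)_+$ with $G\in\cG$. Subadditivity and Proposition~\ref{prop:rad}(i) now give
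\[
\Rad(\cT)\le8MK\,\Rad(\cG)+4MK\,\Rad(\cG).
\]
We conclude by \eqref{eq:G} and $12\sqrt6\le30$.
\end{proof}

\begin{theorem}[Parametric rate]\label{thm:rate}
Let $\varepsilon>0$, $\mu\in\cP(\cX)$ and $\nu\in\cP(\cY)$. Let $\mu_n$ and $\nu_m$ be the empirical measures of $n$ i.i.d.\ observations from $\mu$ and $m$ i.i.d.\ observations from $\nu$. Then, for a universal constant $C$,
\[
\Bigl(\bE\bigl|S_{2,2,\varepsilon}(\mu_n,\nu_m)-S_{2,2,\varepsilon}(\mu,\nu)\bigr|^2\Bigr)^{1/2}
\le CMK\Bigl(\frac{d_x}{\sqrt n}+\frac{d_y}{\sqrt m}\Bigr).
\]
In particular, \eqref{eq:goal} holds.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:minimax} and Proposition~\ref{prop:dual} give
\[
S_{2,2,\varepsilon}(\lambda,\eta)=\inf_B\,\sup_{A,g}\Bigl\{Q(B)-\langle A,B\rangle_F+\int g\,d\eta+\int T_{c_A,g,\eta}\,d\lambda\Bigr\}.
\]
The ranges of $B,A,g$ do not depend on $\lambda$, which appears only in the last integral. Hence
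\[
|S_{2,2,\varepsilon}(\lambda,\eta)-S_{2,2,\varepsilon}(\lambda',\eta)|\le\|\lambda-\lambda'\|_\cT
\qquad\text{for all }\lambda,\lambda',\eta .
\]
Exchanging the two spaces gives the same bound in the second marginal, with the analogous class $\cT'$ on $\cY$. By equicontinuity, $S_{2,2,\varepsilon}(\mu_n,\nu_m)$ is therefore a continuous, hence measurable, function of the observations. Changing one marginal at a time,
\[
|S_{2,2,\varepsilon}(\mu_n,\nu_m)-S_{2,2,\varepsilon}(\mu,\nu)|\le\|\mu_n-\mu\|_\cT+\|\nu_m-\nu\|_{\cT'} .
\]
Take $L^2$ norms, and apply Proposition~\ref{prop:rad}(iii) and Lemma~\ref{lem:key} to each term. This gives the claim with $C=120C_0+12$.
\end{proof}

\begin{remark}
We have $K=e^{4M/\varepsilon}$ for entropy and $K=(1+4M/\varepsilon)^{1/(\alpha-1)}$ for the Tsallis regularizer of power $\alpha$. For fixed radii, our bound on the mean squared error is quadratic in the dimensions, whereas the metric entropy estimate in \cite{LC} involves a number of cells whose bound is exponential in $d_x$.
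\end{remark}

\section{Quantitative stability of regularized Gromov--Wasserstein distance}\label{sec:stab}

Now let $\cX,\cY$ be Polish metric spaces, $r,s\in[1,\infty)$, and $1\le q\le p\le\infty$ with $q<\infty$. On $\cX\times\cY$, the Wasserstein distance $W_p$ is taken with respect to the $\ell^p$ product metric, and likewise for $W_q$. Given marginals $(\mu,\nu)$ and $(\tilde\mu,\tilde\nu)$, let $\Delta$ be the $\ell^p$ norm of $(W_p(\mu,\tilde\mu),W_p(\nu,\tilde\nu))$, and let $\pi^*$ and $\tilde\pi^*$ be minimizers of the respective regularized problems.

For $a,b\ge0$ put $j_t(a,b):=t\varphi(a)+(1-t)\varphi(b)-\varphi(ta+(1-t)b)$. This is nonnegative and concave in $t\in[0,1]$ and vanishes at $t=0$. So $j_t(a,b)/t$ increases, as $t\downarrow0$, to a limit $b_\varphi(a\mid b)\in[0,\infty]$. If $\pi$ and $\pi^*$ have densities $\rho$ and $\rho^*$ with respect to $\mu\otimes\nu$, set $\mathsf B(\pi\mid\pi^*):=\int b_\varphi(\rho\mid\rho^*)\,d(\mu\otimes\nu)$.

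\begin{assumption}\label{ass:stab}
\leavevmode
\begin{enumerate}
\item[(a)] On $(0,\infty)$, $\varphi$ is $\cC^2$ with $\varphi''>0$ and $1/\varphi''(t)\le\lambda_0t^{-\beta}+\lambda_1+\lambda_2t$, where $\beta,\lambda_0,\lambda_1,\lambda_2\ge0$.
\item[(b)] The four marginals have finite moments of order $rs$, and $\Lambda>0$ satisfies $|\cE_{r,s}(\pi)-\cE_{r,s}(\tilde\pi)|\le\Lambda W_p(\pi,\tilde\pi)$ for all $\pi\in\Pi(\mu,\nu)$ and $\tilde\pi\in\Pi(\tilde\mu,\tilde\nu)$.
\item[(c)] For some $\kappa\in[0,\varepsilon)$, every $\pi\in\Pi(\mu,\nu)$ with $\cF_\varepsilon^{\mu,\nu}(\pi)<\infty$ satisfies $\cE_{r,s}(\pi-\pi^*)\ge-\kappa\,\mathsf B(\pi\mid\pi^*)$.
\end{enumerate}
\end{assumption}

The stability theorem of \cite[Section~3]{LC} assumes (a), (c) and moments of order at least $rs$, and is stated for a constant $\Lambda$ as in (b). It is therefore contained in the following statement.

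\begin{theorem}[Stability]\label{thm:stab}
Suppose that Assumption~\ref{ass:stab} holds and that, for some $(x_0,y_0)$,
\[
m_q:=\|d_\cX(\cdot,x_0)^q\|_{L^2(\mu)}+\|d_\cY(\cdot,y_0)^q\|_{L^2(\nu)}<\infty .
\]
Put $L:=\lambda_0+\lambda_1+\lambda_2$. Then $|S_{r,s,\varepsilon}(\mu,\nu)-S_{r,s,\varepsilon}(\tilde\mu,\tilde\nu)|\le\Lambda\Delta$, and
\[
W_q(\pi^*,\tilde\pi^*)\le2\Delta+2(6m_q)^{1/q}\Bigl(\frac{L\Lambda\Delta}{\varepsilon-\kappa}\Bigr)^{1/[q(\beta+2)]}.
\]
\end{theorem}

\begin{proof}
We may assume $\Delta<\infty$. Write $\cF:=\cF_\varepsilon^{\mu,\nu}$ and $k:=\beta+2$, and let $S,\tilde S$ be the two optimal values. These values and all distortion integrals below are finite by the moment condition in (b).

\smallskip\noindent
\textit{Step 1: the shadow \cite{EN}.}
Disintegrate $W_p$-optimal plans into kernels carrying $\tilde\mu$ to $\mu$ and $\tilde\nu$ to $\nu$. Their product carries $\tilde\mu\otimes\tilde\nu$ to $\mu\otimes\nu$, and carries $\tilde\pi^*$ to some $\pi\in\Pi(\mu,\nu)$ with $W_p(\pi,\tilde\pi^*)\le\Delta$. By Jensen's inequality, applying one kernel to both arguments does not increase $\Dv$. So (b) gives $S\le\cF(\pi)\le\tilde S+\Lambda\Delta$, and symmetrically $\tilde S\le S+\Lambda\Delta$. This proves the first claim, and also $\cF(\pi)-\cF(\pi^*)\le2\Lambda\Delta$.

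\smallskip\noindent
\textit{Step 2: optimality.}
For $0<t<1$,
\[
0\le\frac{\cF(t\pi+(1-t)\pi^*)-\cF(\pi^*)}{t}
=\cF(\pi)-\cF(\pi^*)-(1-t)\cE_{r,s}(\pi-\pi^*)-\varepsilon\!\int\!\frac{j_t(\rho,\rho^*)}{t}\,d(\mu\otimes\nu).
\]
As $t\downarrow0$, monotone convergence gives $\varepsilon\mathsf B(\pi\mid\pi^*)+\cE_{r,s}(\pi-\pi^*)\le2\Lambda\Delta$. Thus $\mathsf B(\pi\mid\pi^*)$ is finite, and by (c) it is at most $2\Lambda\Delta/(\varepsilon-\kappa)$.

\smallskip\noindent
\textit{Step 3: from $\mathsf B$ to $W_q$.}
For distinct $a,b\ge0$, put $\delta:=|a-b|$ and $w:=1+a+b$. On the middle half of the segment between $a$ and $b$ we have $\delta/4\le t\le w$, so (a) gives $\varphi''(t)\ge(\delta/4)^\beta/(Lw^{\beta+1})$ there. Hence
\[
b_\varphi(a\mid b)\ge2j_{1/2}(a,b)=\int_{\min\{a,b\}}^{\max\{a,b\}}\operatorname{dist}(t,\{a,b\})\,\varphi''(t)\,dt
\ge\frac{2w}{L}\Bigl(\frac{\delta}{4w}\Bigr)^k .
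\]
Let $P:=(\mu\otimes\nu+\pi+\pi^*)/3\in\Pi(\mu,\nu)$ and $\tau:=|\rho-\rho^*|/(1+\rho+\rho^*)$, so that $|\pi-\pi^*|=3\tau P$. Integrating the last display and using Step 2,
\[
\|\tau\|_{L^2(P)}\le\|\tau\|_{L^k(P)}\le4\Bigl(\frac{L\,\mathsf B(\pi\mid\pi^*)}6\Bigr)^{1/k}\le4\Bigl(\frac{L\Lambda\Delta}{\varepsilon-\kappa}\Bigr)^{1/k}.
\]
The weighted total variation bound \cite[Proposition~7.10]{Villani}, followed by Cauchy--Schwarz, gives
\[
W_q(\pi^*,\pi)^q\le2^{q-1}\int\bigl(d_\cX(x,x_0)^q+d_\cY(y,y_0)^q\bigr)\,d|\pi-\pi^*|
\le3\cdot2^{q-1}m_q\|\tau\|_{L^2(P)} .
\]
Finally $W_q(\pi,\tilde\pi^*)\le2W_p(\pi,\tilde\pi^*)\le2\Delta$, and the triangle inequality finishes the proof.
\end{proof}

\appendix
\section{Omitted proofs}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:dual}]
Let $\pi\in\Pi(\lambda,\eta)$ have finite divergence and density $\rho$ with respect to $\lambda\otimes\eta$. For $\lambda$-almost every $x$ we have $\int\rho(x,\cdot)\,d\eta=1$, and the inequality $\psi_\varepsilon(\xi)\ge\xi\rho-\varepsilon\varphi(\rho)$ gives
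\[
T_{c,g,\eta}(x)\le\int\bigl[(c(x,y)-g(y))\rho(x,y)+\varepsilon\varphi(\rho(x,y))\bigr]\,d\eta(y).
\]
Integrating in $x$ shows that the supremum in the statement is at most $\OT^c(\lambda,\eta)$.

For the converse we maximize, over all pairs of continuous functions,
\[
\Phi(f,g):=\int\bigl[f\oplus g-\psi_\varepsilon(f\oplus g-c)\bigr]\,d(\lambda\otimes\eta).
\]
Given $g$, let $a$ and $b$ be the minimum and maximum of $c(x,y)-g(y)$ on $\cX\times\cY$. The function $\theta_x(t):=\int\psi_\varepsilon'(t+g-c(x,\cdot))\,d\eta$ is continuous and nondecreasing, with $\theta_x(a)\le1\le\theta_x(b)$. So $\hat g(x):=\min\{t\ge a:\theta_x(t)\ge1\}$ lies in $[a,b]$ and solves $\theta_x(t)=1$. With $\delta:=\|c(x,\cdot)-c(x',\cdot)\|_\infty$ we have $\theta_{x'}(t+\delta)\ge\theta_x(t)$, and the same with $x,x'$ exchanged. Therefore
\begin{equation}\label{eq:modulus}
|\hat g(x)-\hat g(x')|\le\|c(x,\cdot)-c(x',\cdot)\|_\infty\le2M .
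\end{equation}
In particular $\hat g$ is continuous, and by concavity it maximizes $\Phi(\cdot,g)$. Define $\hat f$ symmetrically.

Starting from any pair $(f,g)$, replace $g$ by $\hat f$, whose oscillation is at most $2M$. Then move a constant from $g$ to $f$ so that $|g|\le M$. Finally replace $f$ by $\hat g$, so that $|f|\le2M$. None of these operations decreases $\Phi$, and the resulting pairs are equicontinuous by \eqref{eq:modulus} and its analogue for $\hat f$. By the Arzel\`a--Ascoli theorem, $\Phi$ has a global maximizer $(f,g)$ with $|f|\le2M$ and $|g|\le M$.

The first variations of $\Phi$ vanish at $(f,g)$, so $\rho:=\psi_\varepsilon'(f\oplus g-c)$ is the density of some $\pi\in\Pi(\lambda,\eta)$. Since $\psi_\varepsilon(f\oplus g-c)=(f\oplus g-c)\rho-\varepsilon\varphi(\rho)$, we obtain
\[
\OT^c(\lambda,\eta)\le\int c\,d\pi+\varepsilon\,\Dv(\pi,\lambda\otimes\eta)=\Phi(f,g)\le\int g\,d\eta+\int T_{c,g,\eta}\,d\lambda .\qedhere
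\]
\end{proof}

\end{document}
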